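\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\begin{document}

\title[Polynomial Division and Wolstenholme's Theorem]
{Polynomial Division and Rosen's Extension of Wolstenholme's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rosen determined $\binom{kp-1}{p-1}$ modulo $p^{2n+3}$ in terms of the first
$n$ elementary symmetric functions of $1,\frac12,\ldots,\frac1{p-1}$. We give a
short proof of his theorem, covering the small primes and the integrality of the
coefficients. His expression is the value at $T=k$ of the remainder of
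$\binom{pT-1}{p-1}$ on division by $T^{n+1}(T-1)^{n+1}$, and the congruences are
read off from the quotient. The only arithmetic input is Fermat's little theorem.
The same division yields an exact formula for the error, from which we recover
Rosen's criterion for an extra power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Wolstenholme's theorem \cite{Wol}, which dates from 1862, says that
\[
\binom{2p-1}{p-1}\equiv 1\pmod{p^3}
\]
whenever $p\ge5$ is prime. In 1900 Glaisher \cite{Gla1,Gla2} found that $2p$ may
be replaced here by any positive multiple $kp$. The modulus can also be raised,
at the cost of correction terms. Thus work of van Hamme \cite{vH} gives
\begin{equation}\label{vanhamme}
\binom{2p-1}{p-1}\equiv 1+2p\sum_{0<i<p}\frac1i\pmod{p^5}\qquad(p\ge7),
\end{equation}
and Me\v{s}trovi\'c \cite{Mes} obtained
\begin{equation}\label{mestrovic}
\binom{2p-1}{p-1}\equiv 1-2p\sum_{0<i<p}\frac1i
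+4p^2\sum_{0<i<j<p}\frac1{ij}\pmod{p^7}\qquad(p\ge11).
\end{equation}

In 2013 Rosen \cite{Ros} placed these results in a single sequence of
congruences, one for each modulus $p^{2n+3}$. He proved them by constructing a
large family of congruences and then solving a linear system to find its shortest
member. The purpose of this paper is to show that one division of polynomials
suffices. The complete proof occupies Sections \ref{sec2} and \ref{sec3}. The
later sections treat complements and are not needed for it.

\subsection{Main result}

Throughout, $p$ is an odd prime and $\Zp$ is the ring of rational numbers with
denominator prime to $p$. Congruences modulo powers of $p$ are taken in this
ring. We work with the multiple harmonic sums
\[
h_j=H(\{1\}^j;p-1):=\sum_{p>i_1>\cdots>i_j>0}\frac1{i_1\cdots i_j}\in\Zp ,
\]
where $h_0=1$, and $h_j=0$ for $j\ge p$. The coefficients in the congruences come
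from the following polynomials, introduced in \cite{Ros}.

\begin{definition}
For $0\le j\le n$, the \emph{extremal polynomial} $b_{j,n}\in\Q[T]$ is specified
by $\deg b_{j,n}\le 2n+1$ and
\begin{equation}\label{defb}
b_{j,n}(T)\equiv
\begin{cases}
(-T)^j&\pmod{T^{n+1}},\\
(T-1)^j&\pmod{(T-1)^{n+1}}.
\end{cases}
\end{equation}
It exists and is unique by the Chinese remainder theorem.
\end{definition}

\begin{theorem}[Optimized Congruences; Rosen]\label{main}
Let $n\ge0$. Then $b_{j,n}\in\Z[T]$ for $0\le j\le n$. Moreover, for any odd
prime $p$ and any $k\in\Zp$, the difference
\[
E:=\binom{kp-1}{p-1}-\sum_{j=0}^n b_{j,n}(k)\,p^j\,H(\{1\}^j;p-1)
\]
satisfies
\begin{enumerate}[\upshape(1)]
\item $E\equiv0\pmod{p^{2n+3}}$ if $p\ge 2n+5$;
\item $E\equiv0\pmod{p^{2n+2}}$ if $p=2n+3$;
\item $E=0$ if $p\le 2n+1$.
\end{enumerate}
\end{theorem}

For positive integers $k$ this is \cite[Theorem 1.3]{Ros}.\footnote{We use the
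numbering of the arXiv version. The sum in that statement is printed as starting
at $j=1$. It must start at $j=0$, as it does in Theorems 1.4 and 4.1 there.}
The proof produces an exact formula for $E$, and so it also leads to Rosen's
second theorem \cite[Theorem 1.4]{Ros}. Let $B_m$ be the Bernoulli numbers,
defined by $x/(e^x-1)=\sum_{m\ge0} B_mx^m/m!$.

\begin{theorem}[Exceptional Congruences; Rosen]\label{extra}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}[\upshape(i)]
\item For $p\ge2n+5$, we have $p^{2n+4}\mid E$ exactly when
$p\mid k(k-1)B_{p-2n-3}$.
\item For $p=2n+3$, we have $p^{2n+3}\mid E$ exactly when $p\mid k(k-1)$.
\end{enumerate}
\end{theorem}

\subsection{The extremal polynomials}

With $U=T(T-1)$, the first cases are
\[
b_{0,n}=1,\qquad b_{1,1}=U,\qquad b_{1,2}=U-U^2,\qquad b_{2,2}=U^2.
\]
For $k=2$, the choices $n=0,1,2$ in Theorem \ref{main} therefore return
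Wolstenholme's theorem, \eqref{vanhamme} and \eqref{mestrovic}.

In Section \ref{sec5} we write down $b_{j,n}$ in closed form. There we also
prove the additional assertions in Rosen's second formulation of his theorem
\cite[Theorem 4.1]{Ros}: the congruence above is the only one of its shape in his
family $\mathcal F_{2n,k}$, and it arises from integer parameters. We do not
address his conjecture that uniqueness persists outside that family.

\subsection{Related results}

The proof in \cite{Ros} begins with the symmetry of $\binom{pT-1}{p-1}$ under
$T\mapsto1-T$ (in a shifted variable), and turns it into linear relations among
the numbers $p^jh_j$. Combinations of these relations are truncated, using the
values of $h_j$ modulo $p^2$ and $p^3$ from Zhao \cite{Zhao}. A rank computation
and a binomial determinant then show that the terms with $n<j\le2n$ can be
eliminated over $\Z$. Finally, two matrix formulas for the surviving coefficients
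are compared in order to arrive at \eqref{defb}.

Bencherif and Boumahdi \cite{BB} gave an elementary proof of the case $n=2$ of
the congruences, again by elimination. They allowed $k\in\Zp$, as we do, and noted
that $k=\frac12$ then refines Morley's congruence. Rosen \cite{RosMHS} has also
given an algorithm for proving individual congruences of this kind for all but
finitely many $p$. We know of no earlier proof for general $n$ other than the
original one.

Our starting point is the same symmetry, but we apply \eqref{defb} to it
directly. This removes the linear relations, the elimination, and all information
about $h_j$ beyond its residue modulo $p$. The nearest antecedent is Rosen's
closing result \cite[Proposition 6.2]{Ros}, where, after the main theorem has
been proved, the Chinese remainder theorem is used to expand a symmetric
polynomial of degree at most $2n$ in the $b_{j,n}$. Our observation is that this
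reasoning, applied to $\binom{pT-1}{p-1}$ itself and with the quotient retained,
proves the main theorem. The other tools are classical: two-point Hermite
interpolation \cite[Ch.~II]{Dav}, and Lagrange's factorization of $X^{p-1}-1$
modulo $p$ \cite[Ch.~VII]{HW}, which is also used in \cite{BB}.

\section{Two Expansions of the Binomial Coefficient}\label{sec2}

Put $F(T)=\binom{pT-1}{p-1}$. Listing the factors of its numerator in the two
opposite orders, we have
\[
(p-1)!\,F(T)=\prod_{i=1}^{p-1}(pT-i)=\prod_{i=1}^{p-1}\bigl(p(T-1)+i\bigr).
\]
Since $p-1$ is even, it follows that
$F(T)=\prod_i(1-pT/i)=\prod_i(1+p(T-1)/i)$. Multiplying out gives
\begin{equation}\label{two}
F(T)=\sum_{j\ge0}p^jh_j\,(-T)^j=\sum_{j\ge0}p^jh_j\,(T-1)^j .
\end{equation}

By Fermat's little theorem, the polynomials
$\prod_{i=1}^{p-1}(1-X/i)=\sum_jh_j(-X)^j$ and $1-X^{p-1}$ agree at all $p$
points of $\Z/p\Z$. Their degrees are less than $p$, so their coefficients agree
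modulo $p$. That is,
\begin{equation}\label{lagrange}
h_j\equiv0\pmod p\quad\text{for }j\ne0,\,p-1,
\qquad\qquad h_{p-1}\equiv-1\pmod p .
\end{equation}

\section{The Optimized Congruences}\label{sec3}

Fix $n\ge0$ and put
\[
W(T)=T^{n+1}(T-1)^{n+1}.
\]
As $W$ is monic, dividing an element of $\Z[T]$ by $W$ leaves a quotient and a
remainder in $\Z[T]$.

\begin{proof}[Proof of Theorem \ref{main}]
Each term in the binomial expansion of $1=(T+(1-T))^{2n+1}$ is a multiple of
$T^{n+1}$ or of $(T-1)^{n+1}$. Hence $1=u+v$, where $u,v\in\Z[T]$, $T^{n+1}\mid u$
and $(T-1)^{n+1}\mid v$. The polynomial $(T-1)^ju+(-T)^jv$ satisfies both
congruences in \eqref{defb}, so its remainder on division by $W$ is $b_{j,n}$.
Thus $b_{j,n}\in\Z[T]$.

Now let $S(T)=\sum_{j=0}^np^jh_j\,b_{j,n}(T)$. By \eqref{defb}, the first
expansion in \eqref{two} gives $F\equiv S\pmod{T^{n+1}}$, and the second gives
$F\equiv S\pmod{(T-1)^{n+1}}$. Since $\deg S<\deg W$, we conclude that
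\emph{$S$ is the remainder of $F$ on division by $W$} in $\Q[T]$.

The quotient depends linearly on the dividend, so by \eqref{two} it equals
$\sum_jp^jh_j\,q_j$, where $q_j\in\Z[T]$ is the quotient of $(-T)^j$ by $W$. We
have $q_j=0$ for $j<\deg W=2n+2$. Setting $T=k$, we obtain
\begin{equation}\label{error}
E=F(k)-S(k)=k^{n+1}(k-1)^{n+1}\sum_{j=2n+2}^{p-1}p^jh_j\,q_j(k).
\end{equation}
If $p\le2n+1$ the sum is empty, which proves (3). Every term is divisible by
$p^{2n+2}$, which proves (2). If $p\ge2n+5$ then $p\mid h_{2n+2}$ by
\eqref{lagrange}, so every term is divisible by $p^{2n+3}$, which proves (1).
\end{proof}

\section{Bernoulli Numbers and the Extra Power of $p$}\label{sec4}

Theorem \ref{extra} depends only on the first term of the sum in \eqref{error}.
To evaluate that term we use a classical congruence going back to Glaisher
\cite{Gla2}, and we include the standard proof.

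\begin{lemma}\label{glaisher}
Let $r$ be even with $2\le r\le p-3$, and put $m=p-1-r$. Then $B_m\in\Zp$ and
\[
(r+1)\,h_r\equiv-pB_m\pmod{p^2}.
\]
\end{lemma}

\begin{proof}
Let $e_i$ and $s_i$ be the $i$-th elementary symmetric function and the $i$-th
power sum of $1,\ldots,p-1$. For $i\ge1$ we have the usual formulas
\[
\sum_{l=0}^i\binom{i+1}{l}B_l=0,\qquad
s_i=\frac1{i+1}\sum_{l=0}^i\binom{i+1}{l}B_l\,p^{i+1-l}.
\]
Let $1\le i\le m$, so that $p\nmid i+1$. The first formula shows inductively that
$B_i\in\Zp$, and the second then gives $s_i\equiv pB_i\pmod{p^2}$. Also
$e_i=(p-1)!\,h_{p-1-i}$ is divisible by $p$, by \eqref{lagrange}. Since $m$ is
even, Newton's identity yields
\[
m\,(p-1)!\,h_r=m\,e_m=\sum_{i=1}^m(-1)^{i-1}e_{m-i}\,s_i
\equiv-s_m\equiv-pB_m\pmod{p^2}.
\]
This is the assertion, because $p\mid h_r$ and $m\,(p-1)!\equiv r+1\pmod p$ by
Wilson's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
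We have $q_{2n+2}=1$. Since $2n+3$ is odd, \eqref{lagrange} gives
$p\mid h_{2n+3}$. Hence \eqref{error} reduces to
\[
E\equiv k^{n+1}(k-1)^{n+1}\,p^{2n+2}\,h_{2n+2}\pmod{p^{2n+4}}.
\]
If $p=2n+3$, then $h_{2n+2}\equiv-1\pmod p$, and (ii) follows. If $p\ge2n+5$,
then Lemma \ref{glaisher} with $r=2n+2$ gives
\[
E\equiv-k^{n+1}(k-1)^{n+1}\,\frac{B_{p-2n-3}}{2n+3}\,p^{2n+3}\pmod{p^{2n+4}},
\]
and (i) follows.
\end{proof}

\section{Further Properties of the Extremal Polynomials}\label{sec5}

For a polynomial $f$, write $f^*(T)=f(1-T)$. The classical two-point Taylor
formula takes the following form in our setting.

\begin{proposition}\label{closed}
For $0\le j\le n$ we have $b_{j,n}=g+g^*$, where
\[
g(T)=T^{n+1}(T-1)^j\sum_{i=0}^{n-j}\binom{n+i}{i}(1-T)^i .
\]
In particular $b_{j,n}^*=b_{j,n}$ and $\deg b_{j,n}\le2n$.
\end{proposition}

\begin{proof}
The sum is the Taylor polynomial of degree $n-j$ of $T^{-n-1}$ at $T=1$, so
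$g\equiv(T-1)^j\pmod{(T-1)^{n+1}}$. Also $T^{n+1}\mid g$. Applying $*$, we get
$g^*\equiv(-T)^j\pmod{T^{n+1}}$ and $(T-1)^{n+1}\mid g^*$. Thus $g+g^*$ satisfies
\eqref{defb}. Its degree is at most $2n$, because $g$ has odd degree $2n+1$ and
so the leading terms of $g$ and $g^*$ cancel.
\end{proof}

Let $k$ be an integer. The members of Rosen's family $\mathcal F_{2n,k}$
\cite[Definition 3.4]{Ros} have right-hand side $\sum_{j=0}^{2n}b_jp^jh_j$, where
\begin{equation}\label{family}
b_j=(k-1)^j+c_j-(-1)^j\sum_{i=0}^j\binom jic_i\qquad(0\le j\le2n)
\end{equation}
for some parameters $c_0,\ldots,c_{2n}\in\Q$. The next result locates the
congruence of Theorem \ref{main} in this family.

\begin{proposition}
Let $b_0,\ldots,b_n\in\Q$, and put $b_j=0$ for $j>n$. Then \eqref{family} has a
solution $c_0,\ldots,c_{2n}\in\Q$ if and only if $b_j=b_{j,n}(k)$ for
$0\le j\le n$. In that case one solution is given by the integers
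\[
c_j=b_j+b_{j+1}-k(k-1)^j .
\]
\end{proposition}

\begin{proof}
Let $\beta$ be the linear form on $\Q[T]$ sending $(T-1)^j$ to $b_j$, and put
$\lambda(f)=\beta(f)-f(k)$. The map $*$ sends $(T-1)^j$ to
$(-1)^j\sum_i\binom ji(T-1)^i$. So if $\gamma$ is a linear form sending $(T-1)^j$
to $c_j$ for $0\le j\le 2n$, then \eqref{family} is equivalent to
\begin{equation}\label{dual}
\lambda(f)=\gamma(f-f^*)\qquad\text{whenever }\deg f\le2n .
\end{equation}
By \eqref{defb} we have $\lambda(b_{j,n})=b_j-b_{j,n}(k)$ for $0\le j\le n$. If
\eqref{dual} holds, these numbers vanish by Proposition \ref{closed}.

Conversely, suppose that they vanish. Let $\varphi=\sum_ja_j(T-1)^j$ satisfy
$\varphi^*=\varphi$ and $\deg\varphi\le2n+1$. Then also
$\varphi=\sum_ja_j(-T)^j$, so $\varphi-\sum_{j\le n}a_jb_{j,n}$ is divisible by
$W$, and is zero for reasons of degree. Hence $\lambda(\varphi)=0$. For
$\deg f\le2n$ this applies to
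\[
\varphi=(1-T)f+Tf^*=f-T(f-f^*).
\]
Thus \eqref{dual} holds with $\gamma(f)=\lambda(Tf)$, and evaluating $\gamma$ at
$(T-1)^j$ gives the stated $c_j$.
\end{proof}

\end{document}
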